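\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Softening and stiffening of fluid membranes to all orders in
thermal undulations: Dirac-operator study}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Whether thermal undulations soften or stiffen a fluid membrane depends
on the statistical measure. The published analytical results stop at one
loop, and the evidence beyond that order is numerical. We place the
membrane on a net of squares, where its shape is a zero mode of a Dirac
operator, and consider measures that differ by a power $n$ of the Dirac
determinant. We show that, to all orders in temperature, the bending
rigidity flows as the coupling of the Gross-Neveu model with $n$
flavors. This gives the flow through four loops and the prefactor of the
persistence length. The displacement measure has $n=-2$ and softens. The
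weight $n=2$, which reproduces the Pinnow-Helfrich measure at one loop,
stiffens. The measure with statistically independent curvatures has
$n=0$, and it softens. A transformation coefficient
$\partial\kappa'/\partial\kappa>1$ turns out to accompany softening.
Finally, assuming the accepted factorized $S$ matrix, we reduce the
rigidity of a uniformly curved membrane to one linear integral equation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A tensionless fluid membrane of fixed topology has the energy
\cite{Canham,Helfrich73}
\begin{equation}
H=\frac{\kappa}{2}\int dA\,J^2 ,
\label{ham}
\end{equation}
where $J$ is the sum of the principal curvatures and $\kappa$ is the
bending rigidity. We set $k_BT=1$ and ignore self-avoidance. Undulations
make the rigidity depend on the length scale. When $M$ molecules are
merged into one, the one-loop result is
\begin{equation}
\kappa'=\kappa-\frac{\alpha}{8\pi}\ln M .
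\label{oneloop}
\end{equation}
Integration over displacements gives $\alpha=3$
\cite{Peliti,Forster,Cai}, while Helfrich's first calculation gave
$\alpha=1$ \cite{Helfrich85}. Helfrich and Pinnow later argued that the
local curvature should be the integration variable. They obtained
$\alpha=-1$, which means stiffening \cite{Helfrich98,Pinnow}.

Nishiyama \cite{Nishiyama} went beyond one loop numerically, by
diagonalizing the transfer matrix of a lattice membrane in the Monge
gauge. He found $\partial\kappa'/\partial\kappa>1$ for the curvature
measure and $\partial\kappa'/\partial\kappa<1$ for two other measures,
and read these inequalities as stiffening and softening, respectively.
Equation (\ref{oneloop}) gives $\partial\kappa'/\partial\kappa=1$ for
every $\alpha$, so it cannot be compared with such data. We know of no
published coefficient of the flow beyond the first, for any measure.

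In this paper we treat all orders at once. As in Ref.~\cite{Nishiyama},
the cutoff is uniform in the coordinates of a square net. Our net lies
on the membrane itself, so that overhangs are allowed and rotational
symmetry is exact. We introduce a family of measures labeled by a number
$n$, and show that its flow is that of the Gross-Neveu model \cite{GN}
with $n$ flavors and coupling $-1/(4\kappa)$. In particular
$\alpha=1-n$, and the three historical values of $\alpha$ correspond to
$n=-2$, $0$ and $2$. The flow through four loops is Eq.~(\ref{flow}).
These results hold order by order in $1/\kappa$. One further result,
Eq.~(\ref{bethe}), rests in addition on a conjectured $S$ matrix.

Our ingredients have the following origins. The spinor description of
surfaces is the generalized Weierstrass representation
\cite{Konopelchenko,Taimanov}, which was applied to membrane mechanics
in Ref.~\cite{Guven}. The closest earlier work is that of Konopelchenko
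and Landolfi \cite{KL}. They used this representation in the path
integral at one loop, and noted that a determinant redefines the
rigidity. Classical Gross-Neveu equations were related to surfaces of
constant mean curvature in Ref.~\cite{Basar}, and Bykov has rewritten
certain sigma models as Gross-Neveu models \cite{Bykov}. The zero-flavor
limit is familiar from disordered Dirac fermions \cite{Ludwig}. We quote
the multiloop Gross-Neveu coefficients from the literature. What we add
is the identification of the measures, the all-order equivalence, and
its consequences for the rigidity.

Section \ref{sec2} sets up the formalism and derives the equivalence.
Section \ref{sec3} obtains the effective rigidity and checks it by
direct calculations. Section \ref{sec4} contains a summary and states
the limits of the results.

\section{Dirac-operator formalism and its reduction to the Gross-Neveu
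model}
\label{sec2}

We first express the shape through a spinor field. We then compute the
Jacobians between the measures, and finally carry out the thermal
average.

\subsection{Spinor description of the net}
\label{sec2a}

We describe the surface $\vec X(x_1,x_2)$ in isothermal coordinates. The
vectors $\vec e_a=\partial_a\vec X$ ($a=1,2$) are then orthogonal and
have a common length $\rho(x)$. The meshes of the net are squares, and
$dA=\rho^2d^2x$. Let $\vec e_3$ be $\rho$ times the unit normal. Any
such frame can be written with the Pauli matrices as
\begin{equation}
\vec\sigma\cdot\vec e_k=\Psi^\dagger\sigma_k\Psi,\qquad
\Psi=\begin{pmatrix}\psi_1&-\psi_2^*\\ \psi_2&\psi_1^*\end{pmatrix},
\qquad \Psi^\dagger\Psi=\rho .
\label{frame}
\end{equation}
Matrices of this form are quaternions. The frame fixes $\Psi$ up to
sign.

Define $\gamma_1=\sigma_2$, $\gamma_2=-\sigma_1$ and
$D=-i\gamma_a\partial_a$. Then $Q=\Psi^\dagger D\Psi$ is a quaternion,
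and
\begin{equation}
\vec\sigma\cdot(\partial_1\vec e_2-\partial_2\vec e_1)
=\partial_a(\Psi^\dagger\gamma_a\Psi)=i(Q-Q^\dagger).
\label{curl}
\end{equation}
The frame belongs to a surface exactly when this expression vanishes,
that is, when $Q$ is a real number $U\rho$. Equivalently,
\begin{equation}
D\Psi=U\Psi,\qquad U(x)\ \text{real}.
\label{dirac}
\end{equation}
Since $\sigma_a\partial_a=-\sigma_3D$, we obtain
$\nabla^2\vec X=-2U\vec e_3$. In isothermal coordinates one also has
$\nabla^2\vec X=-J\rho\,\vec e_3$. Hence
\begin{equation}
J=\frac{2U}{\rho},\qquad H=2\kappa\int d^2x\,U^2 .
\label{gauss}
\end{equation}
The energy is exactly quadratic in $U$
\cite{Konopelchenko,Taimanov}.

To avoid infrared divergences, we switch $1/\kappa$ off smoothly outside
a patch of size $L$, so that $U$ vanishes there. We also require
$\Psi\to1$ at infinity. The shape is then determined by $U$:
\begin{equation}
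\Psi(x)=1+\int d^2y\,G_U(x,y)U(y),\qquad
G_U=(D-U)^{-1}=G+GUG+\cdots .
\label{LS}
\end{equation}
Here $G(x)=i\gamma\cdot x/(2\pi|x|^2)$, whose Fourier transform is
$\gamma\cdot p/p^2$. The mesh size in the $x$ plane is denoted by $a$,
and $\ell=\ln(L/a)$.

\subsection{Statistical measures}
\label{sec2b}

We study the weights
\begin{equation}
\mathcal DU\,[\det(1-GU)]^n\exp\Big(-2\kappa\int d^2x\,U^2\Big).
\label{weight}
\end{equation}
The determinant is taken on two-component complex spinors. It is real,
because $D-U$ maps quaternions to quaternions. For smooth $U$, its only
divergence comes from the second-order term:
\begin{equation}
\ln\det(1-GU)=-\tfrac12{\rm Tr}(GU)^2+\cdots
=-\frac{\ell}{2\pi}\int d^2x\,U^2+\text{finite}.
\label{logdet}
\end{equation}
Three members of this family are of particular interest.

\emph{Independent curvatures, $n=0$.} A mesh of area $A_i=\rho^2a^2$ has
the energy $\frac{\kappa}{2}(J_i\sqrt{A_i})^2$. If the normalized
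curvatures $J_i\sqrt{A_i}=2aU_i$ are taken as the integration variables,
the meshes bend independently of one another. This is the weight
(\ref{weight}) with $n=0$. The field $U$ is white noise of strength
$1/(4\kappa)$.

\emph{Displacements, $n=-2$.} Here one integrates over $\vec X$ and
imposes the two isothermal conditions by delta functions. We change
variables in four steps, omitting constant factors.
\begin{enumerate}
\item The linear substitution $\vec e_a=\partial_a\vec X$ turns
$\mathcal D\vec X$ into $\mathcal D\vec e_1\mathcal D\vec e_2\,
\delta^3(\partial_1\vec e_2-\partial_2\vec e_1)$.
\item At each point, polar coordinates give
\[
d^3e_1\,d^3e_2\,\delta(\vec e_1^{\,2}-\vec e_2^{\,2})\,
\delta(\vec e_1\cdot\vec e_2)\propto\rho\,d\rho\,dR\propto d^4\Psi ,
\]
where $dR$ is the invariant measure on rotations.
\item Multiplication of quaternions by $\Psi^\dagger$ has the Jacobian
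$\rho^2$. By Eq.~(\ref{curl}), the remaining constraint is therefore
\[
\delta^3(Q-Q^\dagger)\propto\rho\int dU\,\delta^4(Q-U\rho)
=\rho^{-1}\int dU\,\delta^4(D\Psi-U\Psi).
\]
\item A quaternion is fixed by its first column, on which $D-U$ acts
complex-linearly. The integral over $\Psi$ thus gives
$|\det(D-U)|^{-2}$.
\end{enumerate}
The outcome is Eq.~(\ref{weight}) with $n=-2$, multiplied by
$\prod_x\rho^{-1}$. Such products of powers of $\rho$ equal one in
dimensional regularization. The Faddeev-Popov determinant of the
isothermal gauge depends on the shape only through the conformal
anomaly. We define the displacement measure of the net by omitting both
factors.

A cutoff tied to the true area would instead leave terms
$(\nabla\ln\rho)^2$ and $U^2\ln\rho$ in the energy. These carry no
factor $\kappa$ and so cannot change $\alpha$, but they would enter the
higher coefficients. Our higher-loop results refer to the cutoff of the
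net.

\emph{Unnormalized curvatures, compared with $n=2$.} If $J$ itself is
the variable, Eq.~(\ref{gauss}) gives
$\mathcal DJ=\mathcal DU\,\det(1-U\mathcal R)$, again up to powers of
$\rho$. Varying Eq.~(\ref{dirac}), we find
\begin{equation}
\mathcal R(x,y)=\frac{\delta\ln\rho(x)}{\delta U(y)}
=\frac{{\rm tr}\,[\Psi^\dagger(x)G_U(x,y)\Psi(y)]}{\rho(x)} .
\end{equation}
The $1/|x-y|$ singularity of $G_U$ drops out, because
${\rm tr}\,\gamma_a=0$. The term $GUG$ leaves
$\mathcal R\simeq-(U/\pi)\ln|x-y|$. With so mild a singularity, only the
first trace in the expansion of the determinant diverges:
\begin{equation}
\ln\det(1-U\mathcal R)=-\frac{\ell}{\pi}\int d^2x\,U^2+\text{finite}.
\label{jacJ}
\end{equation}
This is twice Eq.~(\ref{logdet}). At one loop, therefore, the measure
$\mathcal DJ$ renormalizes $\kappa$ exactly as the weight $n=2$ does. We
do not claim that the two agree at higher orders.

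\subsection{Equivalence to the Gross-Neveu model}
\label{sec2c}

We now establish the following statement. \emph{For any $n$ and to all
orders in $1/\kappa$, the correlation functions of $\partial_a\vec X$
under the weight (\ref{weight}) are made finite by renormalizing
$\kappa$ alone, with no rescaling of $\vec X$. The renormalized quantity
$g=-1/(4\kappa)$ obeys the flow equation of the $n$-flavor Gross-Neveu
model.}

First let $n$ be a large positive integer. We write the determinant as
an integral over anticommuting spinors $\chi_1,\dots,\chi_n$, with the
Lagrangian $i\bar\chi_j(D-U)\chi_j$. The Gaussian integral over $U$ then
gives
\begin{equation}
\mathcal L=\bar\chi_j\gamma\cdot\partial\chi_j
-\frac g2(\bar\chi_j\chi_j)^2,\qquad g=-\frac1{4\kappa}.
\label{GNL}
\end{equation}
This is the Gross-Neveu model, with the sign of the coupling reversed.

Next we express the shape in this model. From $G_U=G+G_UUG$ and
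Eq.~(\ref{LS}),
\begin{equation}
\Psi(x)=\lim_{|y|\to\infty}G_U(x,y)\,G(-y)^{-1}.
\end{equation}
Moreover, $G_U(x,y)^\dagger=G_U(y,x)$. By Eq.~(\ref{frame}), each
tangent vector is thus a limit of $G_U(y',x)\gamma_aG_U(x,y)$,
multiplied by fixed matrices. At fixed $U$, this product is proportional
to
\begin{equation}
\big\langle\chi_i(y')\;\bar\chi_i\gamma_a\chi_j(x)\;
\bar\chi_j(y)\big\rangle\qquad(i\ne j,\ \text{no sum}).
\end{equation}
For a product of $r$ tangent vectors we use $2r$ different flavors, so
that Wick's theorem allows only the required pairing. Every correlation
function of the tangents is then a Gross-Neveu correlation function. It
contains flavor currents, together with elementary fields placed outside
the patch, where the coupling vanishes.

The divergences now follow from power counting. Written in Majorana
components, Eq.~(\ref{GNL}) has the symmetry $O(2n)$. This symmetry
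allows only one quartic term, and it forbids the term
$\partial_ag\,\bar\chi_j\gamma_a\chi_j$. The mass term $\bar\chi_j\chi_j$
is excluded by the symmetry $\chi\to\sigma_3\chi$,
$\bar\chi\to-\bar\chi\sigma_3$, which is the up-down symmetry of the
membrane. Only the coupling and the field normalization are therefore
renormalized.

The field normalization equals one outside the patch, so it does not
affect the elementary fields in our correlation functions. The flavor
currents are conserved, and their normalization is fixed by the Ward
identity. They cannot mix with other operators. The remaining bilinears
of the same dimension are scalars or the dual current, and rotation and
reflection symmetry exclude these. Products of currents need no contact
terms either. Two of our currents carry four different flavors, so their
product starts with a four-fermion operator, whose coefficient is only
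logarithmic. The renormalization of $g$ thus removes all divergences.

Finally, $n$ enters a diagram only through one factor per closed loop.
At any given order, the counterterms and the remaining divergent part
are polynomials in $n$. The divergent part vanishes for all large
integers $n$, and hence it vanishes identically. This proves the
statement for every $n$, including $n=0$ and $n=-2$.

\section{Effective bending rigidity: application of the Gross-Neveu
model}
\label{sec3}

Let $\kappa(L)$ be the renormalized rigidity at the scale $\mu=1/L$ in
the $\overline{\rm MS}$ scheme. It has a direct physical meaning. At
lowest order $\nabla^2X_3=-2U$, so that the height spectrum is
$1/(\kappa q^4)$. For a test function $w$ of range $L$, define
\begin{equation}
\Big\langle\Big(\int d^2x\,w\,\nabla^2X_3\Big)^2\Big\rangle
=\frac1{\kappa_{\rm eff}}\int d^2x\,w^2 .
\label{keff}
\end{equation}
By Sec.~\ref{sec2c},
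$\kappa_{\rm eff}=\kappa(L)+c_0+c_1/\kappa(L)+\cdots$. The numbers $c_i$
depend on the shapes of $w$ and of the patch, but not on the cutoff.
Because $\vec X$ is not rescaled, $L$ is a length in the embedding
space.

\subsection{Flow equation and transformation coefficient}
\label{sec3a}

For the model (\ref{GNL}), with $u=g/\pi$, the published
$\overline{\rm MS}$ result is \cite{GN,Wetzel,Gracey91,GLS}
\begin{equation}
\mu\frac{du}{d\mu}=(n-1)\Big[-u^2+\frac{u^3}2+\frac{2n-7}{16}u^4
+\frac{24-19n-2n^2-6(11n-17)\zeta(3)}{48}u^5+O(u^6)\Big].
\end{equation}
We substitute $u=-t$ and $n=1-\alpha$, where $t=1/(4\pi\kappa)$. This
gives our main formula,
\begin{equation}
\frac{d\kappa}{d\ln L}=-\frac{\alpha}{4\pi}\Big[1+\frac t2
+\frac{5+2\alpha}{16}t^2
+\frac{3+23\alpha-2\alpha^2+6(6+11\alpha)\zeta(3)}{48}t^3+O(t^4)\Big].
\label{flow}
\end{equation}
With $\ln M=2\ln(L'/L)$, its first term is Eq.~(\ref{oneloop}). The
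first two terms are unchanged by
$\kappa\to\kappa+c_0+c_1/\kappa+\cdots$, so they also govern
$\kappa_{\rm eff}$. The later terms depend on the scheme. The treatment
of evanescent operators at four loops has recently been revisited
\cite{revisit}. None of the conclusions below depends on the value of
the last coefficient.

The overall factor $\alpha$ persists to all orders. Indeed, each
coefficient is a polynomial in $n$. For $n=1$ the model is the Thirring
model, whose coupling does not flow \cite{GLS}, so each polynomial
vanishes there. The weight $n=1$ thus has a scale-independent rigidity,
and it separates softening from stiffening.

For $\alpha\neq0$, integration of Eq.~(\ref{flow}) defines an invariant
length $\xi$:
\begin{equation}
\alpha\ln\frac{\xi}{L}=\frac1t+\frac12\ln(|\alpha|t)
+\frac{1+2\alpha}{16}\,t+O(t^2).
\label{xi}
\end{equation}
For $\alpha>0$, the length $\xi$ is the persistence length
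\cite{deGennes}, at which the rigidity becomes of order one. In terms of
the microscopic rigidity,
\begin{equation}
\xi\propto a\,\kappa^{-1/(2\alpha)}\,e^{4\pi\kappa/\alpha}
\qquad(\kappa\to\infty).
\label{persist}
\end{equation}
The power of $\kappa$ is a two-loop effect.

We can also evaluate the quantity measured in Ref.~\cite{Nishiyama}. For
a flow $d\kappa/d\ln L=\beta(\kappa)$, one has
$\partial\kappa'/\partial\kappa=\beta(\kappa')/\beta(\kappa)$. Since
$\beta=-\alpha/(4\pi)-\alpha/(32\pi^2\kappa)+\cdots$, we obtain
\begin{equation}
\frac{\partial\kappa'}{\partial\kappa}
=1+\frac{\alpha\ln M}{64\pi^2\kappa^2}+O(\kappa^{-3}).
\label{transf}
\end{equation}
This result does not depend on the scheme, provided that $\kappa$ and
$\kappa'$ are defined in the same way.

At large $\kappa$, the coefficient exceeds one precisely for the
measures that \emph{soften}. The reason is that it probes how the
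decrement $\kappa-\kappa'$ varies with $\kappa$, and a floppier membrane
loses rigidity faster. Hence the inequality
$\partial\kappa'/\partial\kappa>1$ does not by itself establish
stiffening. The Monge-gauge lattice of Ref.~\cite{Nishiyama} is not a
member of our family, and we make no prediction for its data.

\subsection{Softening and stiffening under the three measures}
\label{sec3b}

For the three weights of Sec.~\ref{sec2b}, Eq.~(\ref{flow}) reads
\begin{align}
n=-2:\quad 4\pi\frac{d\kappa}{d\ln L}
&=-3\Big[1+\frac t2+\frac{11}{16}t^2+\frac{9+39\zeta(3)}{8}t^3
+\cdots\Big],\\
n=0:\quad 4\pi\frac{d\kappa}{d\ln L}
&=-\Big[1+\frac t2+\frac{7}{16}t^2+\frac{4+17\zeta(3)}{8}t^3
+\cdots\Big],\\
n=2:\quad 4\pi\frac{d\kappa}{d\ln L}
&=+\Big[1+\frac t2+\frac{3}{16}t^2-\frac{11+15\zeta(3)}{24}t^3
+\cdots\Big].
\end{align}
The first line recovers $\alpha=3$ \cite{Peliti}. The third, together
with Eq.~(\ref{jacJ}), recovers $\alpha=-1$ \cite{Helfrich98,Pinnow}.
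Neither value was used as an input, so both test the formalism.

For $n=2$ the flow drives $t$ to zero, and the expansion improves with
increasing $L$. Equation (\ref{xi}) gives the stiffening law
\begin{equation}
4\pi\kappa(L)=\ln\frac L\xi+\frac12\ln\ln\frac L\xi+o(1)
\qquad(L\to\infty).
\end{equation}

For $n=0$, the membrane softens although its curvatures are independent.
Its persistence length is $\xi\propto a\kappa^{-1/2}e^{4\pi\kappa}$.
Since this sign may be unexpected, we check it directly from
Eq.~(\ref{keff}). Let $\psi$ be the first column of $\Psi$, and let
$\psi_0=(1,0)^T$. Then $\nabla^2X_3=-2U\psi^\dagger\sigma_3\psi$. We
split $U$ into a slow part $\bar U$ and a fast part $v$, and average
over $v$. Two terms linear in $\bar U$ contain a logarithm:
\begin{equation}
\bar U\,\big\langle(Gv\psi_0)^\dagger\sigma_3\,Gv\psi_0\big\rangle
=-\frac{\ell\,\bar U}{8\pi\kappa},\qquad
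2\,{\rm Re}\,\big\langle v\,\psi_0^\dagger\sigma_3\,G\bar UGv\psi_0
\big\rangle=\frac{\ell\,\bar U}{4\pi\kappa}.
\end{equation}
The first is negative because $G$ anticommutes with $\sigma_3$. The slow
amplitude is thus multiplied by $1+\ell/(8\pi\kappa)$, and its variance
by $1+\ell/(4\pi\kappa)$. Hence $\kappa_{\rm eff}=\kappa-\ell/(4\pi)$,
which confirms $\alpha=1$.

On the net, the one-loop stiffening under $\mathcal DJ$ therefore comes
from the Jacobian (\ref{jacJ}). It arises from using $J_i$ in place of
$J_i\sqrt{A_i}$ as the variable of a mesh.

\subsection{Rigidity of a uniformly curved membrane}
\label{sec3c}

The rigidity can also be defined by the free-energy cost of a uniform
curvature. This definition gives a second check, for all $n$, and it
prepares for the next subsection.

We take a net of large area $\Omega$ and require
$\psi=e^{ikx_1}\varphi$, with $\varphi$ periodic. The surface then
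repeats itself under a screw motion. For $U=k$ and a constant unit
spinor with $\gamma_1\varphi=\varphi$, it is a cylinder with $J=2k$. In
general, the requirement is $E_k[U]=0$. Here $E_k$ is the eigenvalue of
$D+k\gamma_1-U$ that equals $k-U$ when $U$ is constant. We insert
$\delta(E_k)$ into the weight (\ref{weight}), and write the resulting
free energy per unit area as $f=2\kappa_{\rm cyl}k^2$.

A long cylinder has unstable modes. As usual for an effective potential,
we therefore evaluate $f$ at $k=ih$ with $h>0$. For real $k$, it is
defined by analytic continuation.

Write $U=U_0+\sum_{p\ne0}v_pe^{ip\cdot x}$. Second-order perturbation
theory gives
\begin{equation}
E_k=k-U_0-\sum_p|v_p|^2\frac{p_1+2k}{p^2+2kp_1}
=k-U_0-\sum_p|v_p|^2\frac{2kp_2^2}{p^4-4k^2p_1^2},
\end{equation}
where the second form is symmetrized under $p\to-p$. The constraint
fixes $U_0$, and the energy becomes
\begin{equation}
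\frac H\Omega=2\kappa k^2
+2\kappa\sum_p|v_p|^2\,\frac{p^2(p^2-4k^2)}{p^4-4k^2p_1^2}+O(v^3).
\end{equation}
We integrate over $v_p$ and include the factor $[\det(D-k)]^n$. The
denominator is the product of $p^2\pm2kp_1$, and a shift of $p_1$ turns
each factor into $p^2-k^2$. Thus
\begin{equation}
f=-2\kappa h^2+\tfrac12I(4h^2)-(n+1)I(h^2),\qquad
I(z)=\int\frac{d^2p}{(2\pi)^2}\ln(p^2+z).
\end{equation}
In dimensional regularization, $p_2^2$ is replaced by the squared
transverse momentum and the algebra is unchanged. Minimal subtraction
gives $I(z)=z[1-\ln(z/\mu^2)]/(4\pi)$, and therefore
\begin{equation}
\kappa_{\rm cyl}=\kappa(1/\mu)
+\frac{1-n}{4\pi}\Big(\ln\frac h\mu-\frac12\Big)
+\frac{\ln2}{2\pi}+O(t).
\label{kcyl}
\end{equation}
Independence of $\mu$ requires $\alpha=1-n$, in agreement with
Eq.~(\ref{flow}). For $\alpha>0$, we set $\mu=h$ and use Eq.~(\ref{xi})
to obtain
\begin{equation}
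\kappa_{\rm cyl}=\frac{\alpha}{4\pi}\Big[\ln(h\xi)
+\frac{\ln\ln(h\xi)}{2\alpha}-\frac12+\frac{2\ln2}{\alpha}+o(1)\Big]
\qquad(h\xi\to\infty).
\label{pert}
\end{equation}

\subsection{Bethe-ansatz solution for $\kappa_{\rm cyl}$}
\label{sec3d}

This subsection, unlike the preceding ones, relies on an unproved
hypothesis. We assume that the Gross-Neveu model with both commuting and
anticommuting flavors has the factorized $S$ matrix conjectured in
Ref.~\cite{SWK}, and that the usual Bethe ansatz applies to it. This
$S$ matrix is the graded version of that of Ref.~\cite{ZZ}.

In the Fourier representation of $\delta(E_k)$, the variable conjugate
to $E_k$ plays the role of the condensate density of a commuting spinor
twisted by $k$. The other modes of this spinor produce an inverse
determinant, which we cancel by adding one anticommuting flavor. The
twist can be removed from any closed loop by shifting its momentum.
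Hence $f$ is the free energy of the model with net flavor number $n$, in
which one commuting flavor has the chemical potential $h$.

Let $\Delta=1/(2n-2)$. Two like particles with rapidity difference
$\theta$ scatter with the amplitude
$\sigma_2^-(\theta;\Delta)\,(1\mp2\pi i\Delta/\theta)$. The upper sign
holds for anticommuting flavors and the lower sign for commuting ones.
In the $O(N)$ sigma model, the corresponding amplitude is
$\sigma_2^+(\theta;\Delta')\,(1-2\pi i\Delta'/\theta)$, with
$\Delta'=1/(N-2)$. The two scalar factors satisfy
$\sigma_2^-(\theta;\Delta)=\sigma_2^+(\theta;-\Delta)$; see Eqs.~(3) and
(4) of Ref.~\cite{SWK}. Our condensed particles therefore scatter
exactly as those of the sigma model with
\begin{equation}
\Delta'=-\Delta=\frac1{2\alpha},\qquad N=2\alpha+2 .
\end{equation}
This is the $O(4)$ model for independent curvatures, and the $O(8)$
model for the displacement measure.

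For $\alpha>0$ we can now take over the sigma-model equations
\cite{HN,MR}. With $m$ the particle mass, they are
\begin{gather}
s(\theta)-\int_{-B}^Bd\theta'\,\mathcal K(\theta-\theta')s(\theta')
=m\cosh\theta,\qquad
1-\hat{\mathcal K}(\omega)
=\frac{1-e^{-\pi|\omega|/\alpha}}{1+e^{-\pi|\omega|}},\nonumber\\
\kappa_{\rm cyl}=\frac1{2h^2}\max_B\int_{-B}^B\frac{d\theta}{2\pi}\,
(h-m\cosh\theta)\,s(\theta).
\label{bethe}
\end{gather}
Here $\hat{\mathcal K}$ is the Fourier transform of $\mathcal K$, and an
$h$-independent constant has been dropped from $f$. The expansion of
these equations to any order is generated by Volin's method
\cite{Volin,MR}.

The hypothesis can be tested. The large-$h$ solution of Ref.~\cite{HN}
gives
\begin{equation}
\kappa_{\rm cyl}=\frac{\alpha}{4\pi}\Big[\ln\frac hm
+\Delta'\ln\ln\frac hm-\frac12
+\ln\frac{(8/e)^{\Delta'}}{\Gamma(1+\Delta')}+o(1)\Big].
\end{equation}
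The coefficients of both logarithms agree with Eq.~(\ref{pert}). Since
$2\ln2/\alpha=\Delta'\ln16$, the constants agree if and only if
\begin{equation}
m\xi=\frac{(2e)^{-\Delta'}}{\Gamma(1+\Delta')}
=\frac{(2e)^{\Delta}}{\Gamma(1-\Delta)} .
\end{equation}
By Eq.~(\ref{xi}), $1/\xi$ is the $\overline{\rm MS}$ scale in the
convention of Ref.~\cite{MR}. The right-hand side is precisely the known
mass gap of the Gross-Neveu model in these units \cite{FNW,MR}. That
formula was obtained from a Fermi sea, with a different integral
equation. The constant in Eq.~(\ref{kcyl}), which we computed from the
undulations of a cylinder, thus passes an independent test for every
$\alpha>0$.

\section{Summary and discussions}
\label{sec4}

We have studied a fluid membrane on a net of squares, under a family of
measures labeled by the power $n$ of a Dirac determinant. To all orders
in temperature, the rigidity is the only parameter that is renormalized,
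and it flows as a Gross-Neveu coupling. This extends the one-loop law
(\ref{oneloop}) to the four-loop law (\ref{flow}), and it fixes the
prefactor (\ref{persist}) of the persistence length. The membrane
softens for $n<1$, stiffens for $n>1$, and keeps its rigidity for $n=1$.
Under the factorized-scattering hypothesis, Eq.~(\ref{bethe}) determines
the rigidity of a uniformly curved membrane to all orders.

Two of these results bear on the case for stiffening. First,
statistically independent curvatures do not lead to stiffening on the
net. The one-loop stiffening appears when the area of a mesh is left out
of the integration variable. Second, Eq.~(\ref{transf}) shows that the
sign of $\partial\kappa'/\partial\kappa-1$ can be opposite to that of
$\kappa'-\kappa$. A simulation should therefore determine
$\kappa'-\kappa$ itself, for example from Eq.~(\ref{keff}).

Our derivation is perturbative, and several questions lie outside it.
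For a cutoff tied to the true area, the displacement measure acquires
the anomaly terms of Sec.~\ref{sec2b}, which we have not included. The
measure $\mathcal DJ$ has been matched to $n=2$ at one loop only. The
$S$ matrix used in Sec.~\ref{sec3d} has been tested here but not
derived. Finally, the regime $L\gg\xi$ remains to be explored. For $n=0$
it is the problem of a Dirac wave in a strong random potential
\cite{Ludwig}, so the theory of disordered conductors may help to
describe the crumpled membrane.

\end{document}
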